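\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb{Z}}
\def\tG{\widetilde G}
\def\M{\mathcal{M}}
\def\Tors{\operatorname{Tors}}
\def\pt{[\mathrm{pt}]}
\def\proof{\noindent{\it Proof.\ \ }}
\newtheorem{Th}{THEOREM}[section]
\newtheorem{prop}[Th]{PROPOSITION}
\newtheorem{lemma}[Th]{LEMMA}

\begin{document}
\title{Twisted K-Theory of Non-Simply Connected Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the twisted $K$-groups of every compact connected simple Lie group $G$, for every twist in $H^3(G,\Z)$. If $G=\tG/Z$ has rank $r$ and the twist has infinite order, their sum consists of $2^{r-1}$ copies of an explicit quotient of the representation ring of $Z$. The groups $PSO(4n)$ and $PSU(2^k)$ can deviate from this rule at the prime $2$, and we compute these cases too.
\end{abstract}

\section{Introduction}

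For a compact, simple, simply connected Lie group $\tG$ of rank $r$, the $K$-theory twisted by a nonzero class $\ell\in H^3(\tG,\Z)=\Z$ is
$$K^*_\ell(\tG)\cong(\Z/c)^{2^{r-1}},$$
where $c$ is the order of the class of a point. This was obtained by Braun \cite{Br}, under an assumption on fusion rings, and proved by Douglas \cite{Do}.

These groups are the expected groups of D-brane charges in Wess--Zumino--Witten models \cite{MMS}. Such models exist also for the quotients $G=\tG/Z$ by central subgroups, and there much less is known. Braun and Sch\"afer-Nameki treated $SO(3)$ \cite{BS}. Gaberdiel and Gannon computed brane charges on the quotients of $SU(n)$ at most levels by conformal field theory, and found groups which are not cyclic \cite{GG1,GG2}. Partial topological results, mainly in small rank, are due to Mathai and Rosenberg \cite{MR,Ro}. To our knowledge the general problem has remained open.

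Our main result (Theorem 3.2) solves it. Put $Q=R(Z)\otimes_{R(\tG)}\Z$. If $\tau\in H^3(G,\Z)$ pulls back to $\ell\ne0$, then
$$K^*_\tau(G)\cong(Q/cQ)^{2^{r-1}},$$
and for $r\ge2$ half of the copies lie in each degree. For the adjoint group $E_7$, for example, each of the two $K$-groups is $(\Z/c\oplus\Z/\gcd(c,8))^{32}$. The formula has to be modified at the prime $2$ for certain twists on $PSO(4n)$ and $PSU(2^k)$, and we determine the groups there as well.

The method comes from the computation of $K^*_{\tG}(\tG)$ by Brylinski and Zhang \cite{BZ}. They insert a Koszul resolution over the polynomial ring $R(\tG)$ into Hodgkin's K\"unneth theorem, and identify the generators with the differentials $d\rho$ of representations. We use the same resolution with coefficients in $R(Z)$, and this yields the untwisted groups. Next we show that the twist has a Thom class modulo $c$. Since $c$ annihilates the twisted groups, they are then determined by the untwisted ones. Finally a combination of the $d\rho$ which descends to $G$ separates the two degrees.

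\section{Background}

We collect here what we need about representation rings, twisted $K$-theory and twists on Lie groups. Throughout, $\pi:\tG\to G=\tG/Z$ is as above, $K$-groups are graded by $\Z/2$, and $v_p$ is the $p$-adic valuation. We write $KU$ for the complex $K$-theory spectrum, and $\M/a$ for the cofibre of multiplication by $a$ on a module $\M$.

\subsection{The representation ring}

The ring $R=R(\tG)$ is the polynomial ring on the fundamental representations $\rho_1,\dots,\rho_r$. Let $d_i$ be the dimension of $\rho_i$ and $\chi_i$ the character by which $Z$ acts on it. The element $\rho_i-d_i$ restricts to
$$a_i=d_i(\chi_i-1)\in R(Z),\qquad\text{so that}\qquad Q=R(Z)/(a_1,\dots,a_r).$$
A representation $\rho$ is a map to a unitary group and so defines a class $d\rho\in K^1(\tG)$. For a $K$-class $x$ on a compact connected Lie group, let $\int x$ be the integral of its Chern character. It is an integer, because the group is parallelizable.

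\begin{lemma}{\rm\cite{At,Ho1}}
The ring $K^*(\tG)$ is the exterior algebra $\Omega^*_{R/\Z}\otimes_R\Z$ on $d\rho_1,\dots,d\rho_r$. We have $\int d\rho_1\cdots d\rho_r=\pm1$, and shorter monomials have integral $0$.
\end{lemma}

We use Hodgkin's K\"unneth theorem in terms of modules. Let $KU_{\tG}(X)$ be the spectrum whose homotopy groups are the reduced equivariant $K$-groups of $X$, and $KU_{\tG}=KU_{\tG}(S^0)$.

\begin{Th}{\rm\cite{Ho2,Mc}, \cite[\S8]{MNN}}
For a finite pointed $\tG$-complex $X$, the natural map $KU_{\tG}(X)\otimes_{KU_{\tG}}KU\to KU(X)$ is an equivalence.
\end{Th}

\subsection{Twisted $K$-theory}

Let $X$ be a finite connected complex with a base point. A twist is a pair $t=(\epsilon,\tau)\in H^1(X,\Z/2)\times H^3(X,\Z)$. Twists are added by the rule
$$(\epsilon,\tau)+(\epsilon',\tau')=(\epsilon+\epsilon',\ \tau+\tau'+\delta(\epsilon\epsilon')),$$
where $\delta$ is the integral Bockstein \cite{DK}. We write $\tau$ for $(0,\tau)$. Twists with $\epsilon\neq0$ serve only as a tool for $PSU(2^k)$.

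A twist determines a $KU$-module with homotopy groups $K_*^t(X)$, whose dual has homotopy groups $K^*_t(X)$ \cite{ABG}. Cup products add twists. For twists in $H^3$ they are graded commutative, since these twists come from an infinite loop map $K(\Z,3)\to BGL_1KU$. Complex conjugation identifies $K^\tau_*$ with $K^{-\tau}_*$. The $K$-theory of the Thom space of a real vector bundle is, up to a shift and the sign of the twist, $K$-theory twisted by $(w_1,W_3)$.

We shall use three standard facts.

1. A $KU$-module with finitely generated homotopy groups is a sum of suspensions of $KU$ and of modules $KU/N$. Moreover $N$ times the identity of $KU/N$ is null. In particular
\begin{equation}\label{uct}
K^0_t(X,\Z/N)\cong K^0_t(X)/N\ \oplus\ K^1_t(X)[N],
\end{equation}
where $[N]$ denotes the kernel of $N$, and this group maps onto $\mathrm{Hom}(K_0^t(X),\Z/N)$.

2. The module $KU/N$ has a unital $KU$-bilinear product for which the Bockstein $\beta$ is a derivation. (The obstructions lie in $\pi_1(KU/N)=0$; compare \cite{AT}.) We fix such a product.

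3. A {\it Thom class modulo $N$} for $t$ is a class $\theta\in K^0_t(X,\Z/N)$ whose restriction to the base point is a unit. By Mayer--Vietoris, cup and cap product with $\theta$ give isomorphisms
$$K^*_s(X,\Z/N)\cong K^*_{s+t}(X,\Z/N),\qquad K_*^t(X,\Z/N)\cong K_*(X,\Z/N).$$
By the first fact, $\theta$ exists if and only if some homomorphism $K_0^t(X)\to\Z/N$ takes the point class $\pt$ to $1$.

\subsection{Twists on a simple Lie group}

Since $\tG$ is $2$-connected, there is an exact sequence
$$0\to H^3(Z,\Z)\to H^3(G,\Z)\to H^3(\tG,\Z)=\Z.$$
The image $\ell$ of $\tau$ is its {\it level}. The group $H^3(Z,\Z)$ vanishes unless $Z$ is not cyclic. In that case $G=PSO(4n)$ with $n\ge2$, and the group has one nonzero element $\eta$.

A twist on $G$ is {\it primitive} if its pullback under the multiplication $G\times G\to G$ is the sum of its pullbacks under the two projections. The bar spectral sequence identifies the primitive classes in $H^3(G,\Z)$ with $H^4(BG,\Z)$. The latter is the group of Weyl-invariant integral quadratic forms on the cocharacter lattice of $G$ \cite{He}. Normalize the invariant inner product so that short coroots have square length $2$, and define $q:Z\to\mathbb{Q}/\Z$ by $q(\lambda)=\frac12(\lambda,\lambda)$ for a cocharacter $\lambda$. We obtain:

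\begin{lemma}
There is a primitive class of level $\ell$ in $H^3(G,\Z)$ if and only if $\ell q=0$. It is then unique, and we denote it by $\tau_\ell$.
\end{lemma}

Let $L$ be a line bundle on $\Omega\tG$ whose Chern class generates $H^2$.

\begin{Th}{\rm\cite{Do}}
For $\ell\ne0$ the ring $K_*^\ell(\tG)$ is an exterior algebra on $r-1$ generators over $\Z/c$, with unit $\pt$. Here $c=c(\tG,\ell)$ is the largest integer which divides $L^\ell-1$ in $K^0(\Omega\tG)$.
\end{Th}

The stated value of $c$ is the order of the term $\mathrm{Tor}_0$ in the twisted Rothenberg--Steenrod spectral sequence, which Douglas shows to collapse. Formulas for $c$ are discussed in \cite{BDR,Br,Do,MMS}. We need only that, for $\ell>0$,
\begin{equation}\label{cval}
c(SU(n),\ell)=\frac{\ell}{\gcd(\ell,\mathrm{lcm}(1,\dots,n-1))},\qquad
c(Sp(2),\ell)=\frac{\ell}{\gcd(\ell,6)}.
\end{equation}
If $H\subset\tG$ is a simple, simply connected subgroup of Dynkin index $1$, then $c(\tG,\ell)$ divides $c(H,\ell)$, because $\pt$ maps to $\pt$. Taking $H=SU(2)$, we see that $c$ divides $\ell$.

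\section{Construction of $\zeta$ and main result}

The differentials $d\rho_i$ do not in general descend to $G$. We show that each relation among the $a_i$ produces a combination of them which does. Let $m:G\times\tG\to G$ be right multiplication. We map $R(Z)$ to $K^0(G)$ by taking associated bundles.

\begin{prop}
If $n_1,\dots,n_r\in R(Z)$ satisfy $\sum n_ia_i=0$, there is a class $\zeta\in K^1(G)$ with
$$m^*\zeta=\zeta\otimes1+\sum_i n_i\otimes d\rho_i .$$
In particular $\pi^*\zeta=\sum\dim(n_i)\,d\rho_i$.
\end{prop}

\proof Regard bundles on $G$ as $Z$-bundles on $\tG$. The map $(g,v)\mapsto(g,\rho_i(g)v)$ is an isomorphism $f_i$ from the bundle associated with $d_i\cdot1$ to the one associated with $d_i\chi_i$. Write $n_i=n_i^+-n_i^-$ with actual representations $n_i^\pm$. The sum of the maps $f_i\otimes n_i^+$ and $f_i^{-1}\otimes n_i^-$ is an isomorphism between the bundles associated with two representations $V_0,V_1$ of $Z$, and $V_1-V_0=\sum n_ia_i=0$. After choosing an isomorphism $V_1\cong V_0$ we have a bundle automorphism. Let $\zeta$ be its class.

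We have $f_i(gh)=f_i(g)\rho_i(h)$. So the pullback by $m$ differs from the pullback by the first projection by the automorphisms $\rho_i(h)^{\pm1}\otimes1$ of the summands $d_in_i^\pm$. Composition of automorphisms is addition in $K^1$, and the formula follows. Q.E.D.

\medskip
We can now state the main theorem. Its proof occupies sections 4--8.

\begin{Th}
Let $G=\tG/Z$ be a compact connected simple Lie group of rank $r$. Let $\tau\in H^3(G,\Z)$ have level $\ell\neq0$, and put $c=c(\tG,\ell)$. Define
$$A=\begin{cases}
\Z/c&\text{if $G=PSO(4n)$ and $\tau$ is not primitive,}\\
Q/\frac c2Q&\text{if $G=PSU(2^k)$ and $c\equiv0\bmod4$,}\\
\Z/\frac c2\oplus(\Z/2)^{2^{k-1}}&\text{if $G=PSU(2^k)$ and $c\equiv2\bmod4$,}\\
Q/cQ&\text{in all other cases.}
\end{cases}$$
Then $K^0_\tau(G)\oplus K^1_\tau(G)\cong A^{2^{r-1}}$. If $r\ge2$, then
$$K^0_\tau(G)\cong K^1_\tau(G)\cong A^{2^{r-2}}.$$
\end{Th}

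Twists of level $0$ are treated in Proposition 4.2 and Lemma 4.3. Proposition 4.2 also shows that $Q=\Z\oplus\Tors Q$, and gives the following table from the dimensions of the fundamental representations.
$$\begin{array}{l|l}
G&\Tors Q\\ \hline
SU(n)/\mu_d&\bigoplus_{p\mid d}\ \bigoplus_{i=1}^{v_p(d)}(\Z/p^{\,v_p(n)-i+1})^{p^i-p^{i-1}}\\
SO(n),\ n\ge5&\Z/2^{\lfloor(n-1)/2\rfloor}\\
PSp(n)&\Z/2^{v_2(n)+1}\\
HSpin(4n),\ n\ge2&\Z/2^{v_2(n)+2}\\
PSO(4n),\ n\ge2&(\Z/2^{v_2(n)+2})^2\oplus\Z/2^{2n-1}\\
PSO(4n+2),\ n\ge1&(\Z/2)^2\oplus\Z/2^{2n}\\
E_6/\mu_3&(\Z/27)^2\\
E_7/\mu_2&\Z/8
\end{array}$$

\section{The untwisted groups}

For the rest of the paper we fix a prime $p$ and localize all groups and modules at $p$.

\begin{lemma}
Replacing $Z$ by its Sylow $p$-subgroup $Z'$ changes neither $K^*_\tau(G)$ nor $Q$.
\end{lemma}

\proof The covering $\tG/Z'\to G$ has degree prime to $p$, and its deck transformations are homotopic to the identity. It is therefore an isomorphism on $p$-local cohomology, and so on $K^*_\tau$ by the Atiyah--Hirzebruch spectral sequence.

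The $p$-completion of $R(Z)$ is a product of local rings. They are indexed by the Galois orbits of elements $z\in Z$ of order prime to $p$, and $z=1$ gives the completion of $R(Z')$. The factor of $z$ survives in $Q$ only if every character of $\tG$ takes congruent values at $z$ and at $1$, modulo a prime above $p$. Characters separate semisimple classes in characteristic $p$, so this forces $z=1$. Q.E.D.

\medskip
We therefore assume that $Z$ is a $p$-group. Number the $\rho_i$ so that the integers $m_i=v_p(d_i)$ are nondecreasing. Let $\Gamma_i$ be the character group of $Z$ modulo $\chi_1,\dots,\chi_i$. Thus $|\Gamma_0|=|Z|$ and $\Gamma_r=1$. The next result is known when $|Z|$ is prime \cite{HS,Ho2}; for projective unitary groups see \cite{Pe}.

\begin{prop}
The group $Q$ has rank $1$, and
$$\Tors Q\cong\bigoplus_{i=1}^r(\Z/p^{m_i})^{|\Gamma_{i-1}|-|\Gamma_i|}.$$
Both $K^0(G)$ and $K^1(G)$ have rank $2^{r-1}$, and $\Tors K^*(G)\cong(\Tors Q)^{2^{r-1}}$. Hence for every power $N$ of $p$,
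$$K^0(G,\Z/N)\cong(Q/NQ)^{2^{r-1}}.$$
\end{prop}

\proof The elements $\rho_i-d_i$ form a regular sequence in $R$ with quotient $\Z$, and they act as zero on $KU$. So the unit map extends to an equivalence from the iterated cofibre $KU_{\tG}/(\rho_1-d_1,\dots,\rho_r-d_r)$ to $KU$. Put
$$\M_0=KU_Z,\qquad\M_i=\M_{i-1}/a_i.$$
Theorem 2.2, applied to $\tG/Z$ with a disjoint base point, gives $\pi_*\M_r=K^*(G)$.

Let $T_i$ be the torsion subgroup of $\pi_*\M_i$ and $F_i$ the quotient by it. We show by induction that $F_i$ is free of rank $2^i$ over $\Z_{(p)}[\Gamma_i]$, and that for $i\ge1$
\begin{equation}\label{rec}
T_i\cong T_{i-1}^{\,2}\oplus(\Z/p^{m_i})^{2^{i-1}(|\Gamma_{i-1}|-|\Gamma_i|)}.
\end{equation}

As a $KU$-module, $\M_{i-1}$ is the sum of a free module $\mathcal F$ and a module $\mathcal T$ with homotopy $T_{i-1}$. By induction and our numbering, $d_i$ kills $T_{i-1}$, and hence kills the identity map of $\mathcal T$. Write $a_i=d_i(\chi_i-1)$ as a $2\times2$ matrix for this decomposition. The three entries which involve $\mathcal T$ are multiples of $d_i$, so they vanish. Thus
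$$\M_i\simeq\mathcal T\oplus\Sigma\mathcal T\oplus\mathcal C,$$
where $\mathcal C$ is the cofibre of the endomorphism of $\mathcal F$ which induces $a_i$ on $F_{i-1}$.

On $\Z_{(p)}[\Gamma_{i-1}]$, the map $\chi_i-1$ has kernel and cokernel isomorphic to $\Z_{(p)}[\Gamma_i]$. Its image is a direct summand, as a $\Z_{(p)}$-module, of rank $|\Gamma_{i-1}|-|\Gamma_i|$. This proves (\ref{rec}). It also shows that the cofibre sequence defining $\M_i$ induces an exact sequence of $R(Z)$-modules
$$0\to F_{i-1}/(\chi_i-1)\to F_i\to\ker(\chi_i-1\,|\,F_{i-1})\to0,$$
in which the last map is of odd degree. The characters $\chi_1,\dots,\chi_i$ have finite order and act unipotently on the lattice $F_i$, so they act trivially. Therefore $F_i$ is an extension of free $\Z_{(p)}[\Gamma_i]$-modules, and is free. For $i\ge1$ its rank is the same in both degrees. This completes the induction.

The same matrix argument, applied to the rings $R(Z)/(a_1,\dots,a_i)$, gives the structure of $Q$. Comparison with (\ref{rec}) gives $T_r$, and the last assertion follows from (\ref{uct}). Q.E.D.

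\begin{lemma} Let $p=2$.

{\rm(a)} For $G=PSO(4n)$, the groups $K^0_\eta(G)$ and $K^1_\eta(G)$ are free of rank $2^{r-1}$.

{\rm(b)} For $G=PSU(2^k)$ and the nonzero class $\epsilon\in H^1(G,\Z/2)$, the group $K^0_{(\epsilon,0)}(G,\Z/2)$ is elementary abelian of rank $2^{k-1}2^{r-1}$.
\end{lemma}

\proof For a real representation $V$ of $Z$, apply Theorem 2.2 to the Thom space of $\tG\times_ZV$. We get the same tower $\M_i$, starting now from $\M_0=KU_Z(S^V)$.

For (a), let $V$ be the sum of the three nontrivial real characters. Then $w_1=0$ and $W_3=\eta$. The group $\pi_*\M_0$ is free of rank one, generated by the two-dimensional projective representation of $Z$, and all characters act trivially on it. So each cofibre is that of a zero map.

For (b), let $V$ be the sign representation. Then $\pi_*\M_0$ is the kernel of the surjective restriction from $R(Z)$ to the subgroup of index $2$. It is free of rank $2^{k-1}$ and lies in one degree. All $d_i=\binom{2^k}{i}$ are even, so $a_i$ is zero on $\M_{i-1}/2$. Thus $\M_r/2$ is a sum of $2^r$ copies of $\M_0/2$, half of them suspended. Q.E.D.

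\medskip
Put $e_i=|\Gamma_{i-1}|/|\Gamma_i|$. The argument for the last part of the next lemma is Atiyah's \cite{At}.

\begin{lemma}
There are classes $\zeta_1,\dots,\zeta_r$ as in Proposition 3.1 such that $\pi^*\zeta_i-e_i\,d\rho_i$ is a linear combination of the $d\rho_h$ with $h<i$. They generate the ring $K^*(G)$ modulo torsion.
\end{lemma}

\proof The character $\chi_i^{e_i}$ lies in the subgroup generated by the earlier $\chi_h$. Hence $\chi_i^{e_i}-1=\sum_{h<i}s_h(\chi_h-1)$ with $s_h\in R(Z)$. This gives the relation
$$(1+\chi_i+\dots+\chi_i^{e_i-1})\,a_i-\sum_{h<i}\frac{d_i}{d_h}\,s_h\,a_h=0,$$
whose coefficients are integral at $p$. Let $\zeta_i$ be the corresponding class.

We have $\prod e_i=|Z|$ and $\int\pi^*x=|Z|\int x$. By Lemma 2.1, the product of two monomials $\zeta_I,\zeta_J$ has integral $\pm1$ if $I$ and $J$ are complementary, and integral $0$ otherwise. The $2^r$ monomials thus have an invertible Gram matrix for an integral form on a lattice of rank $2^r$. So they are a basis of $K^*(G)$ modulo torsion. Q.E.D.

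\section{The twisted groups}

From now on $\ell>0$, and $N$ is the $p$-part of $c(\tG,\ell)$. We use the Pontryagin product, as in \cite{Br,Do}.

\begin{lemma}
Let $t$ be a twist on $G$ of level $\ell$.

{\rm(a)} The map $m$ induces a pairing $K^t_*(G)\otimes K^\ell_*(\tG)\to K_*^t(G)$ under which $\pt$ acts as the identity. Hence $N$ kills $K_*^t(G)$ and $K^*_t(G)$.

{\rm(b)} If $t$ is primitive, there is a product on $K_*^t(G)$ under which $\pt$ acts as the identity.
\end{lemma}

\proof Since $\tG$ is $2$-connected, $m^*t$ is the external sum of $t$ and $\ell$. We choose the isomorphism of twists to be the identity on $G\times\{1\}$, and push forward along $m$. The class $\pt\in K_0^\ell(\tG)$ has order $N$, and the statement for cohomology follows by duality of $KU$-modules. The proof of (b) is the same, with the multiplication of $G$. Q.E.D.

\medskip
The proof of the following lemma is postponed to section 6.

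\begin{lemma}
Suppose that $N>1$ and that $G$ is not one of the groups $PSU(2^k)$. Then $\tau_\ell$ exists and has a Thom class modulo $N$.
\end{lemma}

\begin{prop}
If $G$ is not one of the groups $PSU(2^k)$, then $K^0_\tau(G)\oplus K^1_\tau(G)\cong A^{2^{r-1}}$.
\end{prop}

\proof If $N=1$, both sides vanish at $p$. Otherwise we write $\tau=\tau_\ell+\sigma$ with $\sigma\in H^3(Z,\Z)$. Lemma 5.1, formula (\ref{uct}) and the Thom isomorphism give
\begin{equation}\label{half}
K^0_\tau(G)\oplus K^1_\tau(G)\cong K^0_\tau(G,\Z/N)\cong K^0_\sigma(G,\Z/N).
\end{equation}
If $\tau$ is primitive, then $\sigma=0$, and the last group is $(Q/NQ)^{2^{r-1}}$ by Proposition 4.2. If not, then $G=PSO(4n)$ and $\sigma=\eta$, and the last group is $(\Z/N)^{2^{r-1}}$ by Lemma 4.3. Q.E.D.

\section{The proof of lemma 5.2}

We first construct a Thom class modulo $p$. The underlying principle, that a Thom spectrum with a product orients its own twist, is familiar from \cite{Ma}.

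\begin{prop}
Let $t$ be a primitive twist on $G$ of level $\ell$, and suppose that $p$ divides $c(\tG,\ell)$. Then $t$ has a Thom class modulo $p$.
\end{prop}

\proof Let $X'\to X$ be a cyclic covering of degree $p$ of finite complexes, with deck transformation $g$. We claim that if a twisted $K$-homology of $X$ vanishes, then so does that of $X'$. The space $S=X'\times_{\Z/p}S^1$ is a principal circle bundle over $X$, so its twisted $K$-homology vanishes by the Gysin sequence. It is also the mapping torus of $g$. By the Wang sequence, $1-g$ is bijective on the twisted $K$-homology of $X'$. But $1-g$ is nilpotent modulo $p$, so this finitely generated group is zero.

Now $\tG\to G$ is a tower of such coverings, and $K_*^\ell(\tG)\ne0$. Hence the finite $p$-group $K_*^t(G)$ is nonzero. If $\pt$ were divisible by $p$, then by Lemma 5.1(b) every element would be, which is impossible. So some homomorphism to $\Z/p$ takes $\pt$ to $1$. Q.E.D.

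\begin{prop}
Let $X$ be a finite connected complex and $\tau\in H^3(X,\Z)$. If $\tau$ has a Thom class modulo $p^j$ with $j\ge1$, then $p\tau$ has one modulo $p^{j+1}$.
\end{prop}

\proof Let $\theta$ be the given class, and put $\theta^n=\theta^{n-1}\theta\in K^0_{n\tau}(X,\Z/p^j)$. The class $\beta\theta$ is the reduction of an integral class $b\in K^1_\tau(X)$. Multiplication by $b$ commutes with the product modulo $p^j$, because that product is $KU$-bilinear. So the derivation rule gives, by induction,
$$\beta(\theta^n)=n\,b\,\theta^{n-1}.$$
The obstruction to lifting $\theta^p$ to coefficients $\Z/p^{j+1}$ is the reduction of $\beta(\theta^p)$ modulo $p$, which is zero. Any lift is a Thom class. Q.E.D.

\begin{prop} \

{\rm(a)} If $p^j$ divides $c(\tG,\ell)$ and $j\ge1$, then $p$ divides $c(\tG,\ell/p^{j-1})$.

{\rm(b)} If $p$ divides $c(\tG,\ell)$, then $\ell q=0$, except when $G=PSU(2^k)$ and $v_2(\ell)=k$. In that case $q$ has order $2^{k+1}$.
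\end{prop}

\proof (a) The space $\Omega\tG$ is a union of finite complexes with cells of even dimension. Let $B$ be the $p$-local ring $K^0$ of one of them. It is torsion free and its reduced elements are nilpotent, so logarithms and exponentials make sense in $B\otimes\mathbb Q$. If $L^\ell\in1+p^jB$, the logarithmic series gives $\ell\log L\in p^jB$. Hence $(\ell/p^{j-1})\log L\in pB$. Since $p^n/n!$ is divisible by $p$ for all $n\geq1$, the exponential series gives $L^{\ell/p^{j-1}}\in1+pB$. Now apply Theorem 2.4.

(b) Let $\tG=SU(n)$, $|Z|=p^s$ and $\nu=v_p(n)$, so that $s\le\nu$. On a generator of $Z$ the form $q$ takes the value
$$\frac{n(p^s-1)}{2p^{2s}}.$$
Its denominator divides $p^\nu$, unless $p=2$ and $s=\nu>0$, when it is $2^{\nu+1}$. By (\ref{cval}), the hypothesis means that $p^{v_p(\ell)}\ge n$. Thus $v_p(\ell)\ge\nu$, with equality only if $n=p^\nu$. This settles type $A$.

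For types $B_n$ and $D_4$ the values of $q$ lie in $\frac12\Z/\Z$, and for $E_6$ they lie in $\frac13\Z/\Z$. Here it suffices that $p$ divides $\ell$. In the remaining cases with $Z\neq1$ we have $p=2$. For $C_n$ with $n\ge2$ and for $E_7$, the values lie in $\frac14\Z/\Z$. These groups contain $Sp(2)$ and $SU(3)$ respectively with Dynkin index $1$, so (\ref{cval}) gives $4\mid\ell$. For $D_n$ with $n\ge5$ the values lie in $\frac18\Z/\Z$, and the subgroup $SU(5)$ gives $8\mid\ell$. Q.E.D.

\medskip
\noindent{\it Proof of lemma 5.2.} Write $N=p^j$ and $\ell_0=\ell/p^{j-1}$. By Proposition 6.3, $p$ divides $c(\tG,\ell_0)$ and $\tau_{\ell_0}$ exists. By Proposition 6.1 it has a Thom class modulo $p$. Applying Proposition 6.2 $j-1$ times, we obtain a Thom class modulo $p^j$ for $p^{j-1}\tau_{\ell_0}=\tau_\ell$. Q.E.D.

\section{The grading}

A Thom class $\theta$ modulo $N$ on a space $X$ determines a class $\omega\in K^1(X,\Z/N)$ by the equation
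$$\beta\theta=\omega\,\theta.$$
On $\tG$ the class $\omega$ is a polynomial in the $d\rho_i$. We write $\sum w_i\,d\rho_i$ for its linear part, and compute it in one case.

\begin{lemma}
Let $p=2$, $\tG=SU(n)$ with $n=2^k$, and $N>1$. Then the linear part of $\omega$ is congruent to $d\lambda^{n/2}$ modulo $2$, where $\lambda^i$ is the $i$-th exterior power of the standard representation.
\end{lemma}

\proof Let $Y=\mathbb{CP}^{n-1}$, with Hopf bundle $H$ and $z=H-1$. Consider the usual map $\Sigma Y\to SU(n)$ given by complex reflections. Products vanish on a suspension, so only the linear part of $\omega$ is seen in $K^1(\Sigma Y)=\widetilde K^0(Y)$. The class $d\lambda^i$ restricts to the reduced class of $H\lambda^{i-1}(n-H)$. Since $\binom nh$ is even for $0<h<n$, this is $H^i-1$ modulo $2$. These $n-1$ elements are a basis of $\widetilde K^0(Y)/2$.

On $\Sigma Y$ the twist is obtained by clutching with $H^{\pm\ell}$. By Mayer--Vietoris, its twisted $K$-cohomology is that of the fibre of the map $KU\to\widetilde{KU}(Y)$ which takes $1$ to $H^{\pm\ell}-1$. Therefore $\omega$ restricts to a unit multiple of
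$$\frac{H^{\pm\ell}-1}{N}=\sum_{i=1}^{n-1}\frac1N\binom{\pm\ell}{i}z^i.$$
By (\ref{cval}) we have $v_2(\ell)\ge k$ and $v_2(N)=v_2(\ell)-k+1$. For $0<i<n$ the binomial coefficient has valuation $v_2(\ell)-v_2(i)$. So the sum is congruent to $z^{n/2}\equiv H^{n/2}-1$ modulo $2$. Q.E.D.

\begin{prop}
If $r\ge2$, then $K^0_\tau(G)\cong K^1_\tau(G)$.
\end{prop}

\proof The groups are finite, so the universal coefficient theorem gives $K^i_\tau(G)\cong K^\tau_{i+1}(G)$. If $r$ is even, so is $\dim G$. Poincar\'e duality and complex conjugation then give $K^i_\tau(G)\cong K^{-\tau}_i(G)\cong K^\tau_i(G)$, and we are done.

Let $r\ge3$ be odd and $N>1$. By Lemma 5.2 there is a Thom class modulo $N$ on $\tG$, which we normalize to be $1$ at the base point. It identifies $K_*^\ell(\tG,\Z/N)$ with $K_*(\tG,\Z/N)$, linearly over $K^*(\tG)$. The untwisted Bockstein vanishes, so the twisted Bockstein becomes cap product with $\pm\omega$. Since $N$ kills $K_*^\ell(\tG)$, this group embeds as the kernel of the Bockstein.

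Let $b_h\in K_1(\tG)$ be dual to $d\rho_h$ for the basis of monomials. Then $d\rho_i\cap b_h=\delta_{ih}\pt$ and $\omega\cap b_h=w_h\pt$. Hence every solution of $\sum w_hx_h=0$ in $\Z/N$ gives a class
$$x\in K_1^\ell(\tG)\qquad\text{with}\qquad d\rho_h\cap x=x_h\pt.$$
The reductions modulo $p$ of these solutions include a hyperplane of $(\Z/p)^r$.

We claim that one can choose $x$, and a class $\zeta$ as in Proposition 3.1, so that $\sum\dim(n_h)x_h$ is prime to $p$. At least $r-v_p|Z|$ of the integers $e_i$ equal $1$, and the corresponding classes $\pi^*\zeta_i$ of Lemma 4.4 are independent modulo $p$. If there are two of them, one is nonzero on the hyperplane. For odd $r\ge3$, the inequality $r-v_p|Z|\ge2$ fails only for $G=PSU(4)$. There the relation $a_3=(1+\chi+\chi^2)a_1$, in the usual numbering of the exterior powers, gives $\pi^*\zeta=d\lambda^3-3\,d\lambda^1$. By Lemma 7.1 there is a solution congruent to $(1,0,0)$ modulo $2$. This proves the claim.

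The element $u=\sum x_hn_h$ is then a unit of the local ring $R(Z)/N$, which acts on $K_*^\tau(G)$. Let $P$ be cap product with $\zeta$ on $K^\tau_*(G)$, and let $S$ be multiplication by $x$ under the pairing of Lemma 5.1. Both are odd. We have $P^2=0$, because $\zeta^2=0$. Proposition 3.1 gives
$$PS-SP=\pm u$$
in each degree. Let $B_i$ be the kernel of $P$ in degree $i$. Since $u$ commutes with $P$, the map $\pm Su^{-1}$ is a section of $P:K^\tau_{i+1}(G)\to B_i$. Thus $K^\tau_0(G)\cong B_0\oplus B_1\cong K_1^\tau(G)$. Q.E.D.

\section{The Case of $G=PSU(2^k)$}

It remains to prove the first assertion of Theorem 3.2 for $G=PSU(n)$, $n=2^k$, at the prime $2$. Here a twist in $H^3(G,\Z)$ is determined by its level. If $N=1$ there is nothing to prove. Otherwise $N=2^j$ with $j=v_2(\ell)-k+1\ge1$.

\begin{prop}
If $N\ge4$, then $K^0_\tau(G)\oplus K^1_\tau(G)\cong(Q/\frac N2Q)^{2^{r-1}}$.
\end{prop}

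\proof The level $\ell_0=\ell/2^{j-2}$ has valuation $k+1$. So $\tau_{\ell_0}$ exists, $c(\tG,\ell_0)$ is even, and $\tau=2^{j-2}\tau_{\ell_0}$ is primitive. By Propositions 6.1 and 6.2, $\tau$ has a Thom class modulo $N/2$.

We show that it has none modulo $N$. Suppose it has one. Doubling $\ell$ doubles $N$, so by Proposition 6.2 we may assume that $N/2$ kills the torsion of $K^*(G)$. The reduction of $\omega\in K^1(G,\Z/N)$ modulo $2$ then lifts to $K^1(G)$, since the obstruction is $N/2$ times a torsion class. By Lemma 4.4, the linear part of $\pi^*\omega$ is congruent modulo $2$ to a combination of classes $\sum\dim(n_i)\,d\lambda^i$ with $\sum n_ia_i=0$.

Among the numbers $\binom ni$ with $0<i<n$, only $\binom n{n/2}$ is not divisible by $4$, and it is twice an odd number. Reducing such a relation modulo $4$, we find that $n_{n/2}(\chi^{n/2}-1)=0$ in $R(Z)/2$, where $\chi$ generates the character group. So $n_{n/2}$ is not a unit of this local ring, and its dimension is even. Hence $d\lambda^{n/2}$ has even coefficient in $\pi^*\omega$, which contradicts Lemma 7.1.

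The group $K_0^\tau(G)$ is killed by $N$. If $\pt$ had order $N$, some homomorphism to $\Z/N$ would take it to $1$, and there would be a Thom class modulo $N$. So $N/2$ kills $\pt$, and by Lemma 5.1(b) it kills $K_*^\tau(G)$. Now (\ref{half}) holds with $\sigma=0$ and with $N/2$ in place of $N$, and Proposition 4.2 applies. Q.E.D.

\begin{prop}
If $N=2$, then $K^0_\tau(G)\oplus K^1_\tau(G)$ is elementary abelian of rank $2^{k-1}2^{r-1}$.
\end{prop}

\proof Here $v_2(\ell)=k$. By Lemma 2.3 and Proposition 6.3, the class $\tau$ is not primitive but $2\tau$ is. So the pullback of $\tau$ under multiplication differs from $\tau\otimes1+1\otimes\tau$ by a class of order $2$. The torsion subgroup of $H^3(G\times G,\Z)$ is $H^3(Z\times Z,\Z)\cong\Z/n$. Its only element of order $2$ is $\delta(\epsilon\otimes\epsilon)$, with $\epsilon$ as in Lemma 4.3. By the addition rule for twists, $t=(\epsilon,\tau)$ is therefore primitive, and by Proposition 6.1 it has a Thom class modulo $2$.

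The class $\delta(\epsilon^2)$ comes from $H^3(Z,\Z)=0$, so $\tau=t+(\epsilon,0)$. As in (\ref{half}),
$$K^0_\tau(G)\oplus K^1_\tau(G)\cong K^0_\tau(G,\Z/2)\cong K^0_{(\epsilon,0)}(G,\Z/2),$$
and Lemma 4.3 gives the result. Q.E.D.

\medskip
Together with Lemma 4.1 and Propositions 5.3 and 7.2, this proves Theorem 3.2.

For $k=1$ we have $G=SO(3)$. A twist $h\in H^3(G,\Z)=\Z$ has level $2h$, and $Q=\Z\oplus\Z/2$. For either parity of $h$ the theorem gives $\Z/h\oplus\Z/2$, as does the Atiyah--Hirzebruch spectral sequence; compare \cite{BS}. We have not determined the groups for general twists with $\epsilon\ne0$, nor the Pontryagin ring of a primitive twist.

\end{document}
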